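\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}\newcommand{\te}{\theta}\newcommand{\vte}{\vartheta}
\newcommand{\si}{\sigma}\newcommand{\Ga}{\Gamma}\newcommand{\Om}{\Omega}
\newcommand{\U}{\mathcal U}\newcommand{\cS}{\mathcal S}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}

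\begin{document}
\title[Affine overlap coefficients]{Affine overlap coefficients and the elliptic van Diejen operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider overlap coefficients between eigenvectors of two families of twisted primitive elements in a Verma module of the quantum affine algebra of type $C_n^{(1)}$. They are formal series with eight free parameters that deform the Askey-Wilson functions. We prove that at the critical level, after normalisation, they are eigenfunctions of van Diejen's elliptic $BC_n$ difference operator. For $n=1$ this gives a quantum group interpretation of the general eight-parameter operator. We also prove that at generic level the overlap coefficients are self-dual, which yields a second elliptic difference equation in the spectral variables.
\end{abstract}

\section{Introduction}
The Askey-Wilson $q$-difference operator \cite{AW} and Koornwinder's extension of it to $n$ variables are the case $p=0$ of an operator with elliptic coefficients due to van Diejen \cite{vD},
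\begin{equation}\label{eq:H}
H=\sum_{j=1}^n\big(V_j(w)T_j+V_j(w^{-1})T_j^{-1}\big)+V_0(w).
\end{equation}
Here $T_j$ replaces $w_j$ by $Qw_j$ and, with $\te(x)=\te(x;p^2)$,
\[
\begin{split}
V_j(w)&=\frac{\prod_{r=1}^8\te(a_rw_j)}{\te(w_j^2)\te(Qw_j^2)}\prod_{k\neq j}\frac{\te(\tau w_jw_k^{\pm1})}{\te(w_jw_k^{\pm1})},\\
V_0(w)&=\sum_{\omega\in\{\pm1,\pm p\}}c_\omega\frac{\prod_{r=1}^8\te(a_r\omega Q^{-1/2})}{2\te(\tau)\te(\tau/Q)}\prod_{j=1}^n\frac{\te(\tau\omega Q^{-1/2}w_j^{\pm1})}{\te(\omega Q^{-1/2}w_j^{\pm1})},
\end{split}
\]
where $c_{\pm1}=1$, $c_{\pm p}=L\tau/Q$ and $L^2=\tau^{2n-2}a_1\cdots a_8/Q^2p^4$. For $n=1$ the parameter $\tau$ only contributes an additive constant, and $H$ is the eight-parameter operator known for its $E_8$ symmetry \cite{Ru} and its connection with the elliptic Painlev\'e equation \cite{NRY}.

For $p=0$ the eigenfunctions are well understood in terms of quantum groups. Koornwinder \cite{K} obtained the Askey-Wilson polynomials by pairing eigenvectors of two twisted primitive elements of $\U_q(\mathfrak{sl}_2)$. Stokman \cite{St1} obtained the Askey-Wilson functions in a similar way. Groenevelt \cite{G} used coproducts to get multivariate Askey-Wilson functions with their symmetry and bispectrality; see \cite{GL} for the hyperbolic case. Finite quantum symmetric pairs of higher rank lead to Macdonald-Koornwinder polynomials \cite{NDS}, \cite{Le}.

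One expects elliptic operators to come from affine algebras at the critical level. In type $A$, with traces instead of overlap coefficients, this idea goes back to Etingof and Kirillov \cite{EK}, \cite{E}; see \cite{Su} for $\U_q(\widehat{\mathfrak{sl}}_2)$. Also in type $A$, Shiraishi \cite{Sh} introduced non-stationary Ruijsenaars functions, and conjectured that they are self-dual and tend to eigenfunctions of the elliptic Ruijsenaars operator; see also \cite{LNS}. For the affine symmetric pair of $\widehat{\mathfrak{sl}}_2$ with $q=1$, Kolb \cite{Ko2} found the Heun-KZB heat equation. The algebraic constructions of $H$ that we know of start from elliptic data, such as elliptic $K$-operators \cite{KH}, the Sklyanin algebra \cite{RR} or elliptic Hecke algebras \cite{Ra}. As far as we know, $H$ has not been obtained from twisted primitive elements.

In this paper we do so. We define an overlap coefficient $\Phi$ for the quantum affine algebra of type $C_n^{(1)}$, which for $n=1$ is $\U_q(\widehat{\mathfrak{sl}}_2)$, and prove two results.
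\begin{itemize}
\item After normalisation, $\Phi$ is regular at the critical level, and there it is an eigenfunction of $H$ with $\tau=Q^{1/2}$ and arbitrary $a_1,\ldots,a_8$ (Theorem \ref{thm:main}).
\item At generic level, and up to an explicit product and a scalar series, $\Phi$ is invariant under interchanging the geometric and spectral variables together with two of its four sets of parameters (Theorem \ref{thm:dual}).
\end{itemize}
So $\Phi$ has the $BC_n$ analogues of these two properties conjectured by Shiraishi. All identities are identities of formal series, and we do not study convergence. For $n\geq2$ the construction gives only the stated value of $\tau$.

The paper is set up in the following way. Section \ref{sec:alg} describes the algebra and its Verma module. In Section \ref{sec:AW} we define $\Phi$ and collect the known properties of its rank one parts, which are Askey-Wilson functions. In Section \ref{sec:vD} we expand $\Phi$ in Askey-Wilson functions along each simple root, show that the coefficients have a reflection symmetry, and deduce the difference equation. No radial part has to be computed. Reflection symmetries are obtained from inclusions of Verma modules, an idea familiar from the dynamical Weyl group \cite{EV}. Section \ref{sec:dual} contains the duality.

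\subsection{Notations}
We fix a transcendental $q\in(0,1)$, so that the results of \cite{Lu} apply. Our identities have coefficients that are rational in $q$, so they persist for other $q$ whenever they make sense. For $q$-shifted factorials we follow \cite{GR}, and $\te(x;q)=(x,q/x;q)_\infty$. A sign $\pm$ in an exponent of an argument indicates a product over both signs. We write
\[
[s]=s+s^{-1},\qquad \pi_{s,t}(z)=(1-zst)(1-zs/t)(1-zt/s)(1-z/st).
\]

\section{The quantum affine algebra}\label{sec:alg}
Let $n\geq1$, let $\eps_1,\ldots,\eps_n$ be orthonormal, and let $\de$ be orthogonal to these vectors and to itself. The simple roots are
\[
\al_0=\de-2\eps_1,\qquad \al_i=\eps_i-\eps_{i+1}\quad(0<i<n),\qquad \al_n=2\eps_n .
\]
We call the indices $0,n$ \emph{long} and the others \emph{short}. Put $q_i=q^{(\al_i,\al_i)/2}$ and $d_i(\be)=2(\be,\al_i)/(\al_i,\al_i)$. The reflections $\si_i\be=\be-d_i(\be)\al_i$ generate the Weyl group $W$. The real roots are $\pm\eps_j\pm\eps_k+m\de$ and $\pm2\eps_j+m\de$. The latter lie in $W\al_n$ for even $m$ and in $W\al_0$ for odd $m$.

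Let $\Ga$ be the root lattice and $\Ga_+$ its positive cone. Let $\Ga^{\rm ev}$ be the sublattice on which the coordinates at the short simple roots are even. Each $d_i$ is even on $\Ga^{\rm ev}$. Since $\de=\al_0+2\al_1+\dots+2\al_{n-1}+\al_n$ spans the radical of the form on $\Ga$,
\begin{equation}\label{eq:descent}
\text{for every $\be\in\Ga\setminus\Z\de$, some $\si_i\be$ has smaller height than $\be$.}
\end{equation}
In particular a $W$-stable subset of $\Ga_+$ is contained in $\Z\de$.

The algebra $\U_q$ is generated by $E_i,F_i,K_i^{\pm1}$, $0\le i\le n$. The $K_i$ commute,
\[
K_iE_j=q^{(\al_i,\al_j)}E_jK_i,\quad K_iF_j=q^{-(\al_i,\al_j)}F_jK_i,\quad E_iF_j-F_jE_i=\de_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\]
and the $E_i$ and the $F_i$ satisfy the quantum Serre relations. We use the linear anti-involution given by $K_i^*=K_i$, $E_i^*=-q_i^{-1}F_iK_i$.

\subsection{Twisted primitive elements}
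Call $s=(s_0,\ldots,s_n)\in(\C^\times)^{n+1}$ \emph{admissible} if $s_i=\sqrt{-1}$ for all short $i$. For such $s$ put
\[
Y_{i,s}=E_i-q_i^{-1}F_iK_i+\mu_{i,s}K_i,\qquad \mu_{i,s}=\frac{[s_i]}{q_i^{-1}-q_i}.
\]
Then $Y_{i,s}^*=Y_{i,s}$, and $Y_{i,s}-\mu_{i,s}$ is a twisted primitive element of the subalgebra $\U_{q,i}$ generated by $E_i,F_i,K_i^{\pm1}$. The $Y_{i,s}$ generate a quantum symmetric pair coideal subalgebra, which for $n=1$ is the $q$-Onsager algebra. Let $\mathrm{Ser}_{ij}$ be the Serre polynomial, so that $\mathrm{Ser}_{ij}(F_i,F_j)=0$. By \cite[Section 7]{Ko1} we have, with $Y_i=Y_{i,s}$ and constants $c_{ij}$,
\begin{equation}\label{eq:iSerre}
\mathrm{Ser}_{ij}(Y_i,Y_j)=\begin{cases}0,&d_i(\al_j)=0,\\ c_{ij}Y_j,&d_i(\al_j)=-1,\\ c_{ij}(Y_iY_j-Y_jY_i),&d_i(\al_j)=-2.\end{cases}
\end{equation}

\subsection{Representations}
Let $\F=\C(\xi_0,\ldots,\xi_n)$, and write $\xi^\ga=\prod\xi_i^{m_i}$ for $\ga=\sum m_i\al_i$. Let $M=\bigoplus_{\be\in\Ga_+}M_\be$ be the Verma module over $\F$ with generator $v\in M_0$ satisfying
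\[
E_iv=0,\qquad K_iv=q_i^{-1}\xi_i^{-1}v,
\]
graded by $F_iM_\be\subset M_{\be+\al_i}$. The level is measured by $\kappa=\xi^\de$, and $\kappa=1$ is the \emph{critical level}. The Shapovalov form on $M$ is determined by $\langle v,v\rangle=1$ and $\langle Xm,m'\rangle=\langle m,X^*m'\rangle$. We need three standard facts.
\begin{enumerate}[(V1)]
\item $\dim M_\be$ is the number of partitions of $\be$ into positive roots, counted with multiplicities \cite[Theorem 33.1.3]{Lu}.
\item Specialise $\xi$ in some field. If a quotient of $M$ has a nonzero vector in degree $\be$ that is killed by all $E_i$, then $q^{(\be,\be)}\xi^{2\be}=1$. This follows from the quantum Casimir operator \cite[Section 6.1]{Lu}. In particular the form on $M$ is nondegenerate.
\item On words in the $F_j$ applied to $v$, the operators $K_i^{-1}E_i$ and the form are polynomial in $\xi_0^2,\ldots,\xi_n^2$. At $\xi=0$ the $K_i^{-1}E_i$ are multiples of Lusztig's skew derivations, so the form remains nondegenerate there \cite[Lemma 1.2.15]{Lu}.
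\end{enumerate}

\subsection{Difference operators}
Take further variables $z_0,\ldots,z_n$, and put $p=z^\de$ and $w_j=z^{2\eps_j}$. Let $\cS$ be the ring of formal series
\[
G=\sum_{\be\in\Ga_+}z^\be g_\be(\xi),\quad g_\be\in\F,\qquad\text{with}\quad \xi^\ga z^\be=q^{(\ga,\be)}z^\be\xi^\ga .
\]
The elements $p$ and $\kappa$ are central. We write $G(z,\xi)$ for the same expression read in commuting variables.

Left multiplication by $\xi^\ga$ is the shift $z^\be\mapsto q^{(\ga,\be)}z^\be$ acting on $z^\nu G(z,\xi)$, where $z^\nu$ is a power function on which this shift acts by the scalar $\xi^\ga$. Hence an element $D\in\cS$ that is a Laurent polynomial in $\xi$ is a $q$-difference operator. An identity $DG=GE$ with $E\in\F[[p]]$ says that $z^\nu G$ is an eigenfunction of $D$ with eigenvalue $E$.

\section{Overlap coefficients and univariate Askey-Wilson functions}\label{sec:AW}
\subsection{Eigenvectors}
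\begin{lem}\label{lem:eig}
For admissible $s,x$ there is a unique linear functional $\varphi=\varphi_{s,x}$ on $M$ with $\varphi(v)=1$ and $\varphi\circ Y_{i,s}=\mu_{i,x}\varphi$ for all $i$. Its values on words in the $F_j$ applied to $v$ are polynomial in the $\xi_i,[s_i],[x_i]$, and even in $\xi_i$ for short $i$. It vanishes on $M_\be$ unless $\be\in\Ga^{\rm ev}$.
\end{lem}
\begin{proof}
The eigenvalue equations are equivalent to the recursion
\begin{equation}\label{eq:rec}
q_i^{-1}\varphi(F_im)=\varphi(K_i^{-1}E_im)q_i^{2}+\mu_{i,s}\varphi(m)-\mu_{i,x}\varphi(K_i^{-1}m).
\end{equation}
This gives uniqueness, also for specialised $\xi$. It gives the stated properties too, because $\mu_{i,s}=\mu_{i,x}=0$ for short $i$.

For existence, let $\mathcal Y$ be the $\F$-algebra defined by \eqref{eq:iSerre}, filtered by word length, and filter $M$ by height. The map $\mathcal Y\to M$, $b\mapsto bv$, is surjective on each filtered piece. The leading terms of \eqref{eq:iSerre} are the Serre relations, so the filtered pieces of $\mathcal Y$ are not larger than those of $M$. Hence the map is bijective. Finally, $Y_i\mapsto\mu_{i,x}$ is a character of $\mathcal Y$. Indeed, $d_i(\al_j)=-1$ forces $j$ to be short, and in the other two cases both sides of \eqref{eq:iSerre} vanish on commuting elements.
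\end{proof}

Define $f_{s,x}=(f_{s,x}^\be)\in\prod_\be M_\be$ by $\langle f_{s,x},\cdot\,\rangle=\varphi_{s,x}$. Then $Y_{i,s}f_{s,x}=\mu_{i,x}f_{s,x}$ for all $i$.

\begin{Def}
For admissible $s,x,t,y$ the overlap coefficient is
\[
\Phi=\sum_{\be\in\Ga_+}q^{-(\rho,\be)}z^\be\,\langle f^\be_{s,x},f^\be_{t,y}\rangle\in\cS,
\]
where $q^{(\rho,\al_i)}=q_i$. We denote by $\Phi_i$ the part of $\Phi$ supported on $\Z\al_i$. A superscript $\vte$ means that $t$ and $x$ are interchanged.
\end{Def}

In \cite{G} the second element is taken from the opposite coideal. Multiplying its eigenvalue equation by a Cartan element gives an equation of the type used here, so this makes no difference.

The series $\Phi$ is supported on $\Ga^{\rm ev}$ and is even in $\xi_i$ for short $i$. By (V2) and (V3), the denominators of its coefficients are products of factors $1-q^{(\ga,\ga)}\xi^{2\ga}$ with $0\neq\ga\in\Ga_+$.

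There are eight free parameters $s_i,t_i,x_i,y_i$, $i\in\{0,n\}$. In the proofs we take them algebraically independent over $\mathbb Q(q)$. Theorems \ref{thm:main} and \ref{thm:dual} concern Laurent polynomials in these parameters, so they then follow for all nonzero values.

\subsection{Askey-Wilson functions}
In this subsection we fix $i$ and write $q,z,\xi,s,t,x,y$ for $q_i,z_i,\xi_i,s_i,t_i,x_i,y_i$. All objects defined here carry an index $i$ later on. Recursion \eqref{eq:rec} gives $\varphi_{s,x}(F_i^mv)=q^m(q^{-1}-q)^{-m}P_m(s,x)$, where $P_0=1$ and
\begin{equation}\label{eq:ASC}
P_{m+1}=([s]-q^{2m+1}\xi[x])P_m-(1-q^{2m})(1-q^{2m}\xi^2)P_{m-1}.
\end{equation}
These are Al-Salam--Chihara polynomials in $[s]$. Since $\langle F_i^mv,F_i^mv\rangle=(q-q^{-1})^{-2m}(q^2,q^2\xi^2;q^2)_m$,
\begin{equation}\label{eq:Phi1}
\Phi_i=\sum_{m\geq0}(qz)^m\frac{P_m(s,x)P_m(t,y)}{(q^2,q^2\xi^2;q^2)_m}.
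\end{equation}
This is their nonsymmetric Poisson kernel, which is a multiple of a very-well-poised $_8\varphi_7$-series \cite{ARS}, \cite{KV}. Put $\tilde a=qsx$, $S=\tilde a\xi$ and
\begin{gather*}
A(z)=\frac{(1-qstz)(1-qsz/t)(1-qxyz)(1-qxz/y)}{(1-z^2)(1-q^2z^2)},\\
\psi(z)=\frac{(qzy^{\pm1}/x;q^2)_\infty}{(qzst^{\pm1};q^2)_\infty},\qquad \cG(z)=\frac{(q^2z^2;q^2)_\infty}{(qzs^{\pm1}t^{\pm1};q^2)_\infty},\\
B(z)=b(z)-b(z/q^2),\qquad b(z)=\frac{q([s]-qz[t])([x]-qz[y])}{(1-q^2)(1-q^2z^2)},\\
C(z)=\frac{\pi_{s,t}(qz)\pi_{x,y}(qz)}{(1-z^2)(1-q^2z^2)^2(1-q^4z^2)},\\
\Om=\frac{\pi_{x,y}(qz)}{(1-z^2)(1-q^2z^2)}\,\xi+B(z)+\frac{\pi_{s,t}(z/q)}{(1-z^2)(1-z^2/q^2)}\,\xi^{-1}.
\end{gather*}
For short $i$ we have $\psi=1$, $\tilde a=-q$ and $A(z)=(1-q^2z^2)/(1-z^2)$.

The next proposition says that $\psi^{-1}\Phi_i$ is an asymptotically free Askey-Wilson function, and records its bispectrality and duality. These facts are known, cf.\ \cite{KS}, \cite{St2}; we derive them in the normalisation that we need. Let $\dagger$ be the anti-automorphism $(z^k\xi^l)^\dagger=z^l\xi^k$ of double Laurent series.

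\begin{prop}\label{prop:rank1}
Let $\Theta_i=\cG^{-1}\Phi_i$ and $\widetilde\Om=\cG^{-1}\Om\cG=\xi^{-1}+B(z)+C(z)\xi$.
\begin{enumerate}[(i)]
\item $\Om\Phi_i=\Phi_i(\xi+\xi^{-1})$, and
\[
\psi^{-1}\Om\psi=\tilde a^{-1}\big(A(z)(S-1)+A(z^{-1})(S^{-1}-1)\big)+[\tilde a].
\]
\item $\Phi_i^{-1}(z+z^{-1})\Phi_i=z^{-1}+B^\vte(\xi)+zC^\vte(\xi)=(\widetilde\Om^\vte)^\dagger$.
\item $\Theta_i^\dagger=\Theta_i^\vte$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is verified in the appendix.

For (ii), write the left side as $z^{-1}+\sum_{k\geq0}z^kg_k(\xi)$. The coefficient of $z$ in $\Phi_i$ is $b^\vte(\xi)$, which gives $g_0=B^\vte$. Take generic parameters and $\xi=\tilde a^{-1}q^{-2m}$. By (i), $z^{-m}\psi^{-1}\Phi_i$ is then the monic Askey-Wilson polynomial of degree $m$ in base $q^2$ with parameters $qst^{\pm1},qxy^{\pm1}$. The last coefficient in the three-term recurrence of these polynomials \cite[Section 7.5]{GR} equals $C^\vte(\xi)$. So $g_1=C^\vte$ and $g_2=g_3=\dots=0$ at infinitely many $\xi$, hence identically. Both sides of (ii) are polynomial in $[s],[t],[x],[y]$, so (ii) holds for all parameters.

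For (iii), multiply (i) by $\xi$ and put $\xi=0$. This shows that $\Theta_i(z,0)=1$, so $\Theta_i^\dagger=1+O(z)$. Applying $\dagger$ to (ii) gives $\widetilde\Om^\vte\Theta_i^\dagger=\Theta_i^\dagger(\xi+\xi^{-1})$. By (i), $\Theta_i^\vte$ solves the same equation, and a solution of the form $1+O(z)$ is unique.
\end{proof}

For $m\geq1$ and $\eta=\pm1$, let $R_\eta(m)$ be the value at $\xi=\eta q^{-m}$ of $1-q^{2m}\xi^2$ times the coefficient of $z^m$ in \eqref{eq:Phi1}. We write $R=R_{+1}$.

\section{Overlap coefficients and van Diejen's operator}\label{sec:vD}
\subsection{Reflection symmetry}
Fix $i$. The coordinates of $\be\in\Ga$ at the $\al_j$ with $j\neq i$ form its \emph{transversal part}, and the cosets $\be+\Z\al_i$ are called \emph{strings}. We enlarge $\cS$ by allowing all series whose exponents have nonnegative transversal part and are bounded below on each string. Let $\cS_i$ be the subring of series that have finitely many terms on each string, and whose exponents $\be$ have $d_i(\be)$ even. Such $\be$ lie in $\Z\al_i\oplus\al_i^\perp$, where $\al_i^\perp=\{\ga\in\Ga:(\ga,\al_i)=0\}$. We write $g(\si_i\xi)$ and $g(\si_iz)$ for the substitutions $\xi^\ga\mapsto\xi^{\si_i\ga}$ and $z^\be\mapsto z^{\si_i\be}$.

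\begin{lem}\label{lem:branch}
$\Phi_i^{-1}\Phi\in\cS_i$.
\end{lem}
\begin{proof}
As $\xi_i$ is generic, $M$ is an orthogonal direct sum of Verma modules $\U_{q,i}u$, where $u$ runs through orthogonal bases of the spaces $M_\be\cap\ker E_i$. For $u\in M_\be$, the functionals and the form on $\U_{q,i}u$ are multiples of those on $\U_{q,i}v$, with $\xi_i$ replaced by $q^{(\al_i,\be)}\xi_i$. Therefore
\[
\Phi=\Phi_i\sum_\be z^\be q^{-(\rho,\be)}\sum_{u\in M_\be}\frac{\varphi_{s,x}(u)\varphi_{t,y}(u)}{\langle u,u\rangle}.
\]
The number of vectors $u$ in $M_\be$ is $\dim M_\be-\dim M_{\be-\al_i}$. By (V1) this counts the partitions of $\be$ into positive roots different from $\al_i$. These roots have nonzero transversal part, and each string contains finitely many roots. So on each string this number is nonzero for only finitely many $\be$.
\end{proof}

We say that a series $G$ has the \emph{residue property} if, for all $m\geq1$ and $\eta=\pm1$, its coefficients are regular along $\xi_i=\eta q_i^{m}$, have at most simple poles along $\xi_i=\eta q_i^{-m}$, and satisfy
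\begin{equation}\label{eq:res}
(1-q_i^{2m}\xi_i^2)\,G(z,\xi)=R_\eta(m)\,z_i^m\,G(z,\si_i\xi)\qquad\text{on }\xi_i=\eta q_i^{-m}.
\end{equation}

\begin{lem}\label{lem:res}
$\Phi$ and $\Phi_i$ have the residue property, and so does $D\Phi_i$ for every $q$-difference operator $D$ in $z_i$. The coefficients of $\Phi$ have no other poles along hyperplanes $\xi_i=\mathrm{const}$.
\end{lem}
\begin{proof}
At the generic point of a hyperplane $\xi_i=\mathrm{const}\neq0$, the equation in (V2) forces $\be\in\Z\al_i$. So the specialised module $\bar M$ is irreducible unless $\xi_i=\eta q_i^{-m}$ for some $m\geq1$. In that case $v'=F_i^mv$ generates an irreducible Verma module $M'$, and $\bar M/M'$ is irreducible, again by (V2). The highest weight of $M'$ is $\si_i\xi$, up to signs of $\xi_j$ with $j$ short, and these signs do not affect $\Phi$.

Thus $M'$ is the radical of the specialised form. Put $e=1-q_i^{2m}\xi_i^2$. The form $e^{-1}\langle\cdot,\cdot\rangle$ induces a contravariant form on $M'$. This is the Shapovalov form of $M'$ multiplied by the nonzero number $e^{-1}\langle v',v'\rangle|_{e=0}$. Hence the inverse of the Gram matrix on $M_\be$ has at most a simple pole, and its residue is the inverse of the induced form on $M'$. By uniqueness in Lemma \ref{lem:eig}, the restriction of $\varphi_{s,x}$ to $M'$ is $\varphi_{s,x}(v')$ times the corresponding functional of $M'$. This proves \eqref{eq:res} for $\Phi$ with some constant, and the coefficient of $z_i^m$ shows that the constant is $R_\eta(m)$.

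Restricting to $\Z\al_i$ gives \eqref{eq:res} for $\Phi_i$. The property is preserved by left multiplication by $z_i^{\pm1}$. It is also preserved by left multiplication by $\xi_i^{\pm1}$, since $q_i^{2m}\xi_i=\xi_i^{-1}$ on the hyperplane.
\end{proof}

Take the residue at $\xi_i=q_i^{-m}$ in $(z_i+z_i^{-1})\Phi_i=\Phi_i(z_i^{-1}+B_i^\vte+z_iC_i^\vte)$ and compare the coefficients of $z_i^{m-1}$. This gives
\[
R(m)=C_i^\vte(q_i^{-m})R(m-2),\qquad m\geq3.
\]
At $\xi_i=q_i^{-2}$ we have $P_2(s,x)=([s_i]-q_i[x_i])([s_i]-q_i^{-1}[x_i])+(q_i-q_i^{-1})^2\neq0$, so $R(2)\neq0$. Moreover $C_i^\vte(q_i^{-m})\neq0$ for even $m\geq4$. Both statements hold for short $i$ as well. So for every even $d$ there is a nonzero rational function $\varrho_d$ with
\[
\varrho_d(q_i^{-m})=R(m-d)/R(m)\qquad\text{for large even }m.
\]
These functions satisfy $\varrho_{d+d'}(\xi_i)=\varrho_d(q_i^{d'}\xi_i)\varrho_{d'}(\xi_i)$. Therefore
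\[
\hat\si_i\big(z^\be g(\xi)\big)=z^{\si_i\be}\,\varrho_{d_i(\be)}(\xi_i^{-1})\,g(\si_i\xi)
\]
defines a ring automorphism of $\cS_i$.

\begin{prop}\label{prop:sym}
If $G$ has the residue property and $\Phi_i^{-1}G\in\cS_i$, then $\Phi_i^{-1}G$ is $\hat\si_i$-invariant. In particular $\Phi_i^{-1}\Phi$ and $\Phi_i^{-1}(z_i+z_i^{-1})\Phi_i$ are $\hat\si_i$-invariant.
\end{prop}
\begin{proof}
Fix a string and write $\Phi_i^{-1}G=\sum z^\be c_\be$ on it. This is a finite sum, and the corresponding part of $G(z,\xi)$ is
\[
\sum_\be z^\be\,\Phi_i(z_i,q_i^{d_i(\be)}\xi_i)\,c_\be(\xi).
\]
For large even $m$, all $c_\be$ are regular along $\xi_i=q_i^{\pm m}$. Apply \eqref{eq:res} to $G$ and to each $\Phi_i$ in the sum. On $\xi_i=q_i^{-m}$ we obtain
\[
\sum_\be z^{\si_i\be}\,\Phi_i(z_i,q_i^{m-d_i(\be)})\Big(R(m-d_i(\be))c_\be(\xi)-R(m)c_{\si_i\be}(\si_i\xi)\Big)=0.
\]
The series in front of the brackets have distinct leading terms, so every bracket vanishes. Thus $c_{\si_i\be}(\si_i\xi)=\varrho_{d_i(\be)}(\xi_i)c_\be(\xi)$ on infinitely many hyperplanes, and hence identically. This is the asserted invariance.
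\end{proof}

\subsection{The difference equation}
In \eqref{eq:H} we now take $Q=q^4$, $\tau=q^2$, $L=q^{2n-2}\tilde a_0\tilde a_n$ and
\begin{equation}\label{eq:par}
\begin{split}
(a_1,a_2,a_3,a_4)&=q^2(s_nt_n,\ s_n/t_n,\ x_ny_n,\ x_n/y_n),\\
(a_5,a_6,a_7,a_8)&=pq^2(s_0t_0,\ s_0/t_0,\ x_0y_0,\ x_0/y_0).
\end{split}
\end{equation}
Every value of $(a_1,\ldots,a_8)\in(\C^\times)^8$ has this form. We realise the shifts as
\[
T_j=\tilde a_nq^{2(n-j)}\xi^{2\eps_j}.
\]
For a real root $\al\in W\al_i$ write $A_\al,\tilde a_\al,\psi_\al,\cG_\al$ for $A_i,\tilde a_i,\psi_i,\cG_i$. Expanding the theta functions shows that, up to a constant factor,
\begin{equation}\label{eq:Vprod}
V_j(w^{\pm1})=\prod_{\al>0,\ \pm(\al,\eps_j)>0}A_\al(z^\al)\prod_{\al>0,\ \pm(\al,\eps_j)<0}\tilde a_\al^{-2}A_\al(z^{-\al}).
\end{equation}
Here and below such products are over real roots. Each factor is a power series in $z^\al$ with constant term $1$. The function $V_0$ is also a power series in $z$, so $H\in\cS$. Put
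\[
\boldsymbol\psi=\prod_{\al>0}\psi_\al(z^\al),\qquad \Psi=\boldsymbol\psi^{-1}\Phi,\qquad \Psi_i=\psi_i(z_i)^{-1}\Phi_i.
\]
Let $\cI_i$ be the ring of all series $D$ such that $\Psi_i^{-1}D\Psi_i$ is a $\hat\si_i$-invariant element of $\cS_i$. Let $\cR_i\subset\cS_i$ consist of the series with coefficients in $\C$.

By Propositions \ref{prop:rank1} and \ref{prop:sym}, $\cI_i$ contains $z_i+z_i^{-1}$ and $\psi_i^{-1}\Om_i\psi_i$. The $z^\ga$ and $\xi^\ga$ with $\ga\in\al_i^\perp$ commute with $\Psi_i$. So $\cI_i$ contains these $\xi^\ga$, as well as every $g\in\cR_i$ with $g(\si_iz)=g(z)$.

One such $g$ is $\psi_i/\boldsymbol\psi$, because $\si_i$ permutes the positive roots other than $\al_i$. Since $\Psi_i^{-1}\Psi=\Psi_i^{-1}(\psi_i/\boldsymbol\psi)\Psi_i\cdot\Phi_i^{-1}\Phi$, we conclude that
\begin{equation}\label{eq:Psisym}
\Psi_i^{-1}\Psi\ \text{ is a $\hat\si_i$-invariant element of }\cS_i.
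\end{equation}

\begin{lem}\label{lem:H}
$H\in\cI_i$ for $i\neq0$. The operator obtained from $H$ by replacing $T_1$ by $\kappa^{-1}T_1$ belongs to $\cI_0$.
\end{lem}
\begin{proof}
We first show that for every $g\in\cR_i$
\begin{equation}\label{eq:Dg}
D_g=g(z)A_i(z_i)(S_i-1)+g(\si_iz)A_i(z_i^{-1})(S_i^{-1}-1)\in\cI_i.
\end{equation}
For $g=1$ this is Proposition \ref{prop:rank1}(i). The operator $D_1$ preserves symmetric Laurent polynomials in $z_i$. Hence $D_1\circ(z_i+z_i^{-1})$ differs by such a polynomial from $D_g$ with $g=q_i^2z_i+q_i^{-2}z_i^{-1}$. This gives \eqref{eq:Dg} for $g=z_i$. Since $1$ and $z_i$ generate $\cR_i$ over its $\si_i$-invariants, \eqref{eq:Dg} follows.

Consider the terms $V_j(w^{\pm1})T_j^{\pm1}$ with $(\al_i,\eps_j)=0$. By \eqref{eq:Vprod} their coefficients are in $\cR_i$. They are invariant under $\si_i$, which acts by $w_i\leftrightarrow w_{i+1}$ for short $i$, by $w_n\mapsto w_n^{-1}$ for $i=n$, and by $w_1\mapsto p^2/w_1$ for $i=0$. So these terms are in $\cI_i$. The function $V_0$ is invariant under all these substitutions.

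\emph{Short $i$.} Here $V_0\in\cR_i$, so $V_0\in\cI_i$. We have $T_i=S_iT'$ and $T_{i+1}=S_i^{-1}T'$, where $T'$ is a multiple of $\xi^{\eps_i+\eps_{i+1}}$. By \eqref{eq:Vprod} the four remaining terms form two expressions
\[
\big(g(z)A_i(z_i)S_i+g(\si_iz)A_i(z_i^{-1})S_i^{-1}\big)(T')^{\pm1},\qquad g\in\cR_i.
\]
The bracket equals $D_g+g(z)A_i(z_i)+g(\si_iz)A_i(z_i^{-1})$. The sum of the last two terms is $\si_i$-invariant and has at most simple poles at $z_i=\pm1$. It therefore has no poles there, and lies in $\cR_i$.

\emph{Long $i$.} For $i=n$ we have $S_n=T_n$, and we put $U=V_n(w)$. For $i=0$ we have $S_0=L\kappa T_1^{-1}$, and we put $U=L^{-1}V_1(w^{-1})$. From $\te(p^2x)=-x^{-1}\te(x)$ it follows that $w_1\mapsto p^2w_1$ multiplies $V_1(w)$ by $L^{-2}$. Hence $U(\si_0z)=LV_1(w)$.

In both cases $U=g(z)A_i(z_i)$ with $g\in\cR_i$, and the remaining terms of the operator are
\[
U(z)S_i+U(\si_iz)S_i^{-1}+V_0=D_g+\big(V_0+U(z)+U(\si_iz)\big).
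\]
The last bracket is $\si_i$-invariant. Expand it in the $z_j$ with $j\ne i$. The coefficients are rational in $z_i$, and their only possible poles in $\C^\times$ are simple poles at $z_i^2\in\{1,Q^{\pm1}\}$. Invariance excludes $z_i^2=1$, and it interchanges the other two cases. So it suffices to check that $V_0+V_j(w)$ is regular at $w_j=\pm Q^{-1/2}$, and that $V_0+LV_j(w)$ is regular at $w_j=\pm pQ^{-1/2}$.

Put $u=\omega Q^{-1/2}$. At $w_j=u$ only the $\omega$-term of $V_0$ is singular, and its factors with $k\neq j$ are those of $V_j$. As $w_j\to u$,
\[
\frac{\te(Qw_j^2)}{\te(u/w_j)}\to\begin{cases}-2,&\omega=\pm1,\\ \phantom{-}2,&\omega=\pm p,\end{cases}
\qquad\text{and}\qquad
\frac{\te(\tau u^2)}{\te(\tau/Q)}=\begin{cases}1,&\omega=\pm1,\\-Q/\tau,&\omega=\pm p.\end{cases}
\]
With the given values of $c_\omega$ the residues cancel. So the bracket is an invariant element of $\cR_i$.
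\end{proof}

The Shapovalov form degenerates at the critical level, so we have to normalise $\Psi$. Let $N\in1+p\F[[p]]$ be the part of $\Psi$ supported on $\Z\de$, and put
\[
\Psi^\circ=\Psi N^{-1},\qquad\text{that is,}\qquad \Psi^\circ(z,\xi)=\frac{\Phi(z,\xi)}{\boldsymbol\psi(z)\,N(p,\xi)}.
\]
The part of $\Psi^\circ$ supported on $\Z\de$ is $1$.

\begin{thm}\label{thm:main}
All coefficients of $\Psi^\circ$ are regular along $\kappa=1$. At $\kappa=1$,
\[
H\Psi^\circ=\Psi^\circ E,\qquad E=\sum_{m\geq0}p^mE_m(\xi),
\]
where $H$ is van Diejen's operator with $Q=q^4$, $\tau=q^2$ and parameters \eqref{eq:par}. The rational functions $E_m$ are $W$-invariant.
\end{thm}
\begin{proof}
Let $\cO\subset\F$ be the local ring of the irreducible divisor $\kappa=1$. It is stable under $W$ and under the shifts of $\xi$ that occur in the multiplication of $\cS$. Nonzero rational functions of a single $\xi_i$ are units in $\cO$. So $\Psi_i^{\pm1}$ and $\hat\si_i$ are defined over $\cO$.

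Put $X_i=\Psi_i^{-1}\Psi^\circ\in\cS\cap\cS_i$. By \eqref{eq:Psisym},
\begin{equation}\label{eq:X}
\hat\si_i(X_i)=X_iN_i,\qquad N_i=N\hat\si_i(N)^{-1}\in1+p\F[[p]].
\end{equation}
The same equation holds for the part of $X_i$ supported on $\Z\de$, and this determines $N_i$.

Suppose that the coefficients of $\Psi^\circ$ of height less than $h$ are in $\cO$, where $h\geq1$. Then so are those of $X_i$. The coefficient of $X_i$ at a multiple of $\de$ of height $h$ is also in $\cO$, because the corresponding coefficient of $\Psi^\circ$ is zero. Hence the coefficients of $N_i$ of height at most $h$ are in $\cO$.

Now let $\be\notin\Z\de$ have height $h$, and choose $i$ as in \eqref{eq:descent}. The coefficient of $z^\be$ in $\hat\si_i(X_i)$ comes from the coefficient of $z^{\si_i\be}$ in $X_i$, so it is in $\cO$. By \eqref{eq:X} the coefficient of $z^\be$ in $X_i$ is in $\cO$, and therefore so is that in $\Psi^\circ$. By induction $\Psi^\circ$, $X_i$ and $N_i$ are defined over $\cO$.

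We can now put $\kappa=1$. Let $E=(\Psi^\circ)^{-1}H\Psi^\circ\in\cS$. The part of $X_i$ on the string $\Z\al_i$ is $1$, so $X_i$ is invertible in $\cS_i$. For each $i$ we have $E=X_i^{-1}(\Psi_i^{-1}H\Psi_i)X_i$. Lemma \ref{lem:H} and \eqref{eq:X} then give $E\in\cS_i$ and
\begin{equation}\label{eq:E}
\hat\si_i(E)=N_i^{-1}EN_i .
\end{equation}
Suppose that $E$ has an exponent outside $\Z\de$. Take such an exponent $\be$ of minimal height, and choose $i$ as in \eqref{eq:descent}. Then $\si_i\be\notin\Z\de$ occurs on the left side of \eqref{eq:E}. On the right side, every exponent outside $\Z\de$ has height at least that of $\be$. This is a contradiction, so $E$ is a power series in $p$. It then commutes with $N_i$, and \eqref{eq:E} gives its $W$-invariance.
\end{proof}

\begin{remark}
The constant term of $H$ is
\[
E_0=\tilde a_nq^{2n-2}\sum_j(\xi^{2\eps_j}+\xi^{-2\eps_j})+\mathrm{const}.
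\]
It does not commute with any $z^\be$, $\be\notin\Z\de$. This has two consequences at $\kappa=1$. First, $\Psi^\circ$ is the only eigenfunction of $H$ in $\cS$ whose part on $\Z\de$ is $1$. Second, $\Psi^\circ$ is an eigenfunction of every element of $\cS$ that commutes with $H$.
\end{remark}

\section{Duality}\label{sec:dual}
We return to generic level. By (V3) we can expand $\Phi$ as a power series in both $z$ and $\xi$. On such series we have the anti-automorphism $(z^\be\xi^\ga)^\dagger=z^\ga\xi^\be$, which interchanges $z$ with $\xi$, and $p$ with $\kappa$.

Let $\cA_i$ be the algebra generated by $z_i+z_i^{-1}$ and $\Om_i$; this is a realisation of the Askey-Wilson algebra. For an algebra $\cA$ of series in $z_i,\xi_i$, let $\widehat\cA$ be the ring of formal sums
\[
\sum_{\be,\ga} z^\be\xi^\ga D_{\be,\ga},\qquad D_{\be,\ga}\in\cA,
\]
over $\be,\ga\in\al_i^\perp$ with nonnegative transversal parts. The monomials $z^\be\xi^\ga$ commute with $z_i$ and $\xi_i$.

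\begin{lem}\label{lem:AWmod}
$\Phi\in\widehat\cA_i\Phi_i$ for every $i$.
\end{lem}
\begin{proof}
Let $\mathcal N$ be the space of Laurent series $G$ in $z_i$ with coefficients in $\C(\xi_i)$ such that
\begin{itemize}
\item all poles of the coefficients in $\C^\times$ are among the points $\pm q_i^{-m}$, $m\geq1$;
\item $G$ has the residue property;
\item $\Phi_i^{-1}G$ is a Laurent polynomial in $z_i$.
\end{itemize}
By Proposition \ref{prop:rank1} and Lemma \ref{lem:res}, $\cA_i\Phi_i\subset\mathcal N$.

Expand $\Phi$ in the $z_j$ and $\xi_j$ with $j\neq i$. Since $\Phi$ is even in $z_j$ and $\xi_j$ for short $j$, the expansion can be written as $\sum z^\be\xi^\ga G_{\be,\ga}(z_i,\xi_i)$ with $\be,\ga\in\al_i^\perp$. The denominators $1-q^{(\ga',\ga')}\xi^{2\ga'}$ with $\ga'\notin\Z\al_i$ produce only Laurent polynomials in $\xi_i$. So Lemmas \ref{lem:branch} and \ref{lem:res} give $G_{\be,\ga}\in\mathcal N$. It remains to show that $\mathcal N\subset\cA_i\Phi_i$.

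Let $0\neq G\in\mathcal N$ have lowest term $z_i^{-k}c(\xi_i)$. This is also the lowest term of $\Phi_i^{-1}G$, so $k\geq0$ by Proposition \ref{prop:sym}. The right side of \eqref{eq:res} does not contain $z_i^{-k}$, so $c$ is a Laurent polynomial.

If $k=0$, then Proposition \ref{prop:sym} shows that $\Phi_i^{-1}G=c$ and that $c$ is a polynomial in $[\xi_i]$. Hence $G\in\C[\Om_i]\Phi_i$.

If $k>0$, take polynomials $f,g$. The lowest term of $f(\Om_i)(z_i+z_i^{-1})^kg(\Om_i)\Phi_i$ is
\[
z_i^{-k}f([q_i^{-2k}\xi_i])\,g([\xi_i]).
\]
The elements $[q_i^{-2k}\xi_i]$ and $[\xi_i]$ generate $\C[\xi_i^{\pm1}]$. So we can lower $k$ by subtracting an element of $\cA_i\Phi_i$, and we finish by induction.
\end{proof}

Put $\boldsymbol\cG=\prod_{\al>0}\cG_\al(z^\al)$ and $\Theta=\boldsymbol\cG^{-1}\Phi$.

\begin{thm}\label{thm:dual}
There is a power series $Z(p,\kappa)$ with constant term $1$ such that
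\[
\Theta^\vte(\xi,z)=Z(p,\kappa)\,\Theta(z,\xi).
\]
\end{thm}
\begin{proof}
Put $\cB_i=\cG_i^{-1}\cA_i\cG_i$ and $\cC_i=\Phi_i^{-1}\cA_i\Phi_i=\Theta_i^{-1}\cB_i\Theta_i$. The series $\boldsymbol\cG/\cG_i$ is a $\si_i$-invariant element of $\cR_i$, so it and its inverse lie in $\widehat\cB_i$. Lemma \ref{lem:AWmod} therefore gives
\[
\Theta\in\widehat\cB_i\Theta_i=\Theta_i\widehat\cC_i .
\]
By Proposition \ref{prop:rank1}, $(\Theta_i^\vte)^\dagger=\Theta_i$ and $(\cB_i^\vte)^\dagger=\cC_i$. Applying $\dagger$ to $\Theta^\vte\in\widehat\cB^\vte_i\Theta^\vte_i$ gives $(\Theta^\vte)^\dagger\in\Theta_i\widehat\cC_i$. The element $\Theta_i^{-1}\Theta$ is invertible in $\widehat\cC_i$, as its term with $\be=\ga=0$ is $1$. So the power series
\[
Z=\Theta^{-1}(\Theta^\vte)^\dagger
\]
lies in $\widehat\cC_i$ for every $i$.

The elements of $\cC_i$ are $\hat\si_i$-invariant. Hence the set of $z$-exponents of $Z$ is a $W$-stable subset of $\Ga_+$, and by \eqref{eq:descent} it lies in $\Z\de$. In particular, the components of $Z$ in $\cC_i$ do not depend on $z_i$.

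If $\Phi_i^{-1}D\Phi_i=c(\xi_i)$ with $D\in\cA_i$, then $c$ is the lowest term of the difference operator $D$. So $c$ is a Laurent polynomial, and it is symmetric by $\hat\si_i$-invariance. Therefore the set of $\xi$-exponents of $Z$ is $W$-stable too, and lies in $\Z\de$. Thus $Z$ is a series in $p$ and $\kappa$.
\end{proof}

Together the two theorems give bispectrality.

\begin{cor}
There is a series $N'(z,\kappa)$ with constant term $1$ for which the following holds. Expanded in powers of $\xi$, the function
\[
\frac{\boldsymbol\cG^\vte(\xi)}{\boldsymbol\psi^\vte(\xi)}\,\frac{\Phi(z,\xi)}{N'(z,\kappa)}
\]
has coefficients that are rational in $z$ and regular along $p=1$. At $p=1$ it is an eigenfunction of the operator $H^\vte$ with $z$ and $\xi$ interchanged, that is, of van Diejen's operator in the variables $\xi^{2\eps_j}$ with elliptic nome $\kappa^2$.
\end{cor}
\begin{proof}
Take $N'=\boldsymbol\cG(z)N^\vte(\kappa,z)/Z(p,\kappa)$. By Theorem \ref{thm:dual} the function equals $(\Psi^\circ)^\vte(\xi,z)$, and Theorem \ref{thm:main} applies.
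\end{proof}

\section{Appendix}
We verify Proposition \ref{prop:rank1}(i), again without the index $i$. Put $X=qz$, $h_m=(q^2,q^2\xi^2;q^2)_m$ and
\[
\Phi_{kl}=\sum_{m\geq0}X^m\frac{P_{m+k}(s,x)P_{m+l}(t,y)}{h_m},
\]
so that $\Phi_i=\Phi_{00}$. Let $T$ denote left multiplication by $\xi$, which multiplies the $m$-th term by $q^{2m}\xi$. Treat $[\xi]$ as a scalar. Multiplying the $m$-th term by $h_m/h_{m-1}$ is then the operator $J(T)=1-[\xi]T+T^2$. From \eqref{eq:ASC} we get
\begin{gather*}
\Phi_{10}+X\Phi_{01}=([s]-q[x]T)\Phi_{00},\qquad \Phi_{01}+X\Phi_{10}=([t]-q[y]T)\Phi_{00},\\
\Phi_{11}+X\Phi_{02}=([s]-q[x]T)\Phi_{01},\qquad \Phi_{02}+J(q^2T)\Phi_{00}=([t]-q^3[y]T)\Phi_{01},
\end{gather*}
and also $X\Phi_{11}=J(T)\Phi_{00}$. Elimination gives
\[
\begin{split}
\big(J(T)-X^2J(q^2T)\big)\Phi_{00}={}&X\big([s]-X[t]-q([x]-q^2X[y])T\big)\\
&\times\frac1{1-X^2}\big([t]-X[s]-q([y]-X[x])T\big)\Phi_{00}.
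\end{split}
\]
Collect powers of $T$, using $\pi_{s,t}(X)=(1-X^2)^2-X([s]-X[t])([t]-X[s])$. Then divide by $1-q^2X^2$ and apply $T^{-1}$. The result is $\Om\Phi_i=\Phi_i[\xi]$, with $B(z)$ replaced by
\[
\frac z{1-z^2}\left(\frac{([s]-[t]z/q)([y]-[x]z/q)}{1-z^2/q^2}+\frac{([x]-q[y]z)([t]-q[s]z)}{1-q^2z^2}\right).
\]
This function, $B(z)$ and $[\tilde a]-\tilde a^{-1}(A(z)+A(z^{-1}))$ all vanish at $0$ and $\infty$ and are regular at $z=\pm1$. They have the same residues at their simple poles $z^2=q^{\pm2}$. Hence they are equal.

The formula for $\psi^{-1}\Om\psi$ now follows from
\[
\frac{\psi(q^2z)}{\psi(z)}=\frac{(1-qstz)(1-qsz/t)}{(1-qyz/x)(1-qz/xy)}.
\]

\end{document}
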